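\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\arabic*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Cat}{\mathrm{Cat}_\infty}
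\newcommand{\PrV}{\mathrm{Pr}_{\V}}
\newcommand{\Coc}{\mathrm{Coc}_{\V}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tW}{\widetilde{W}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator*{\colim}{colim}

\title{Absolute Weights and Lax Additivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Christ, Dyckerhoff and Walde proved that lax limits indexed by $\infty$-categories are absolute in locally cocomplete $(\infty,2)$-categories and agree there with lax colimits. We determine all absolute weights, on arbitrary small $(\infty,2)$-categories, by an explicit criterion which also covers the locally stable case. For weights on $\infty$-categories we obtain a converse to their theorem: up to idempotent completion, every absolute weighted limit in the locally cocomplete setting is a lax limit. We also classify the shapes of absolute partially lax and oplax limits, and the shapes for which $\kappa$-small colimits in the hom-categories suffice.
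\end{abstract}

\tableofcontents

\section{Introduction}

In this article we determine which weighted limits are \emph{absolute} in locally cocomplete $(\infty,2)$-categories, that is, preserved by every functor which preserves colimits in the hom-categories. We answer the same question when the hom-categories are also stable, as they are in a lax additive $(\infty,2)$-category.

The question is prompted by the following examples.
\begin{itemize}
\item In locally cocomplete bicategories, collages are both limits and colimits, and they are absolute \cite{St81,CKW,GS}.
\item Limits and colimits indexed by a space agree in the $\infty$-category of presentable $\infty$-categories. Ben-Moshe \cite{BM} extends this to $\infty$-categories with a prescribed class of colimits.
\item Christ, Dyckerhoff and Walde \cite{CDW} prove that, in any locally cocomplete $(\infty,2)$-category, lax limits indexed by an $\infty$-category agree with lax colimits and are absolute. In the stable case they obtain the same for oplax limits of shape $\Delta^1$.
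\end{itemize}

Our main result is a necessary and sufficient condition, expressed in terms of the weight alone. Let $\J$ be a small $(\infty,2)$-category and $W\colon\J\to\Cat$ a functor. For $k\in\J$, the pairs $(a\in W(j),\,f\colon j\to k)$ form an $\infty$-category $\tW(k)$, with a functor $q_k\colon\tW(k)\to W(k)$ sending $(a,f)$ to $fa$ (Construction~\ref{con:resolution}). For $w\in W(k)$, let $\Fac(w)=w\downarrow q_k$ be the $\infty$-category of \emph{factorizations} $w\to fa$.

Let $\V$ be the $\infty$-category $\Spc$ of spaces or the $\infty$-category $\Sp$ of spectra. Accordingly, let \emph{$\V$-linear} mean locally cocomplete, or locally cocomplete with stable hom-categories. More general $\V$ are allowed in \S\ref{subsec:weights}.

\begin{thm*}[Theorem~\ref{thm:main} and Corollary~\ref{cor:spaces}]
The following are equivalent:
\begin{itemize}
\item $W$-weighted limits are absolute in $\V$-linear $(\infty,2)$-categories.
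\item In $\V$-linear $(\infty,2)$-categories, $W$-weighted limits agree with the colimits for a fixed weight with presentable values.
\item For every $w\in W(k)$ and every $g\colon k\to l$ in $\J$:
\begin{itemize}
\item[\textup{(F)}] the functor $\Fun(\tW(k),\V)\to\V$, $\Phi\mapsto\lim_{\Fac(w)}\Phi$, preserves colimits;
\item[\textup{(I)}] for every $\Phi\colon\tW(l)\to\V$, the restriction map $\lim_{\Fac(gw)}\Phi\to\lim_{\Fac(w)}\Phi\circ\tW(g)$ is invertible.
\end{itemize}
\end{itemize}
For $\V=\Spc$, these conditions hold if and only if $q\colon\tW\to W$ has a left adjoint after idempotent completion.
\end{thm*}

Along the way we extend the theorem of \cite{CDW} to lax limits indexed by $(\infty,2)$-categories (Corollary~\ref{cor:lax2}). Reversing $1$-morphisms gives the corresponding results for weighted colimits.

\subsection{Shapes of dimension one}

When $\J$ is an $\infty$-category, the criterion leaves very little room.

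\begin{thm*}[Theorem~\ref{thm:rigid}]
Let $J$ be a small $\infty$-category and $W\colon J\to\Cat$ a functor, with $J$ and all $W(j)$ idempotent complete. Then $W$ is absolute in locally cocomplete $(\infty,2)$-categories if and only if $W\simeq r\downarrow-$ for some functor $r\colon C\to J$. The $W$-weighted limit of a diagram $X$ is then the lax limit of $X\circ r$.
\end{thm*}

Idempotent completeness is only a normalization. We deduce which partially lax and which conical limits are absolute (Corollary~\ref{cor:marked}). The analogous statement for $2$-categorical shapes is false (Example~\ref{exa:bump}).

Stability makes a real difference, as the case of oplax limits shows.

\begin{thm*}[Theorem~\ref{thm:oplax} and Corollary~\ref{cor:oplax}]
Oplax limits indexed by a small $\infty$-category $S$ are absolute in $\V$-linear $(\infty,2)$-categories if and only if, for every $s\in S$, limits over the twisted arrow category $\Tw(S_{/s})$ commute with colimits in $\V$. For $\V=\Spc$, this means that $S$ is an $\infty$-groupoid. For $\V=\Sp$ and a poset $S$, it means that every $S_{\le s}$ is finite.
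\end{thm*}

\subsection{Fewer colimits}

We also find out how far the hypothesis of local cocompleteness can be lowered.

\begin{thm*}[Theorem~\ref{thm:kappa}]
Let $\kappa$ be a regular cardinal. Lax limits indexed by a small $\infty$-category $C$ are absolute for enrichment in idempotent complete $\infty$-categories with $\kappa$-small colimits if and only if the mapping spaces of $C$ and the functor $C(-,-)$ are $\kappa$-compact. In this case they agree with lax colimits.
\end{thm*}

For this smaller class of colimits, we classify the absolute weights on $\infty$-categories (Corollary~\ref{cor:kappa}), but not those on general $(\infty,2)$-categories.

\subsection{Related work}

That absoluteness amounts to the existence of a dual weight is a general principle of enriched category theory, due to Street \cite{St83}; see also \cite{Gar}. Our proof passes through the statement that absolute weights are generated from representables by lax colimits and retracts. To our recollection, a description of Cauchy completeness along these lines has been announced in talks by Zetto, in joint work with Reutter. We claim no priority for these two abstract equivalences. Our contribution is the explicit criterion and the classifications which follow from it.

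The weight $\tW$ is the lax morphism classifier of $W$, and our criterion is a lax analogue of flexibility \cite{BKP,LS}. We construct $\tW$ using the free fibrations of Abell\'an, Haugseng and Martini \cite{AHM}. Walker \cite{Wal} characterizes lax colimits of representables on a bicategory by generic factorizations, which is close in spirit to Theorem~\ref{thm:rigid}. Posets with finite $S_{\le s}$ already occur as the hypothesis of the reflection theorem of Ayala, Mazel-Gee and Rozenblyum \cite{AMGR}.

\section{The additive model}

The proof follows a classical argument. Let $A$ be a ring and $M$ an $A$-module. An object $X$ of an additive category, equipped with an $A$-action, may have a weighted limit $\mathrm{Hom}_A(M,X)$. These limits are absolute exactly when $M$ is finitely generated projective. In one direction, finite sums and retracts are absolute. In the other, $\mathrm{Hom}_A(M,-)$ must commute with cokernels and sums, since these are additive functors. So $\id_M$ lifts to a finitely generated summand of any free cover of $M$. Table~\ref{table} gives the translation.

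\begin{table}[h]
\renewcommand{\arraystretch}{1.4}
\centering
\begin{tabular}{lll}
 & classical & categorified\\ \hline
1) & module $M$ & weight $M$\\
2) & finite direct sum & lax colimit\\
3) & surjection & pointwise localization\\
4) & free cover & lax resolution $\tW\to W$\\
5) & splitting of the cover & left adjoint of the resolution
\end{tabular}
\caption{From modules to weights}
\label{table}
\end{table}

Rule 5) is where the categorified theory is better behaved. A splitting is a choice, whereas an adjoint is unique and is computed by a Kan extension formula. This is the source of conditions (F) and (I).

\section{Preliminaries}

\subsection{\texorpdfstring{$(\infty,2)$}{(infinity,2)}-categories}

An $(\infty,2)$-category $\B$ is \emph{locally cocomplete} if its hom-categories have small colimits and composition preserves them in each variable. A functor is \emph{locally cocontinuous} if it preserves these colimits. Indexing categories are small, and the $(\infty,2)$-categories in which we test absoluteness are at most large. The opposite $\B^\op$ reverses only $1$-morphisms.

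We write $A^\natural$ for the idempotent completion of an $\infty$-category $A$, and $\Tw(A)\to A^\op\times A$ for the left fibration classified by $A(-,-)$. A \emph{localization} of presentable $\infty$-categories is a functor with a fully faithful right adjoint.

We use the enriched Yoneda lemma \cite{Hin} and the following facts.
\begin{itemize}
\item \emph{Adjoints.} A morphism in $\Fun(\J,\B)$ has a left (or right) adjoint if and only if each component has one and the mates of all naturality squares are invertible \cite[Theorem~4.6]{Hau}; see also \cite[Appendix~A]{CDW}.
\item \emph{Free fibrations.} Functors from $\J$ to $(\infty,2)$-categories correspond to $(0,1)$-fibrations over $\J$, which have cocartesian lifts of $1$-morphisms and cartesian lifts of $2$-morphisms. The free such fibration on $p\colon\E\to\J$ is $\E\times_\J\mathrm{Ar}^{\mathrm{oplax}}(\J)\to\J$, given by evaluation at the target \cite{AHM}. For $\infty$-categories this is due to \cite{GHN}.
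\item \emph{Generation.} If a small family of cocontinuous functors $\D_i\to\C$ between presentable $\infty$-categories has jointly conservative right adjoints, then the images generate $\C$ under colimits.
\end{itemize}

\subsection{Weights}\label{subsec:weights}

Fix a \emph{mode} $\V$, that is, an idempotent algebra in presentable $\infty$-categories \cite[\S4.8.2]{HA}, \cite{CSY}. Being a $\V$-module is then a property of a cocomplete $\infty$-category, and cocontinuous functors between $\V$-modules are automatically $\V$-linear. For $\V=\Spc$ the property is vacuous, for $\V=\Sp$ it is stability, and for $\V=\mathrm{Set}$ it is being an ordinary category.

Let $\Coc$ be the $(\infty,2)$-category of cocomplete $\V$-modules and cocontinuous functors, and $\PrV\subset\Coc$ the full subcategory of presentable ones. The free $\V$-module on a small $\infty$-category $A$ is $y\colon A\to\PP A=\Fun(A^\op,\V)$. A locally cocomplete $(\infty,2)$-category is \emph{$\V$-linear} if its hom-categories are $\V$-modules.

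We denote the hom-categories of $\Fun(\J,\Coc)$ by $\{-,-\}$. Their colimits are computed pointwise.

\begin{defi}
A \emph{weight} on $\J$ is a functor $M\colon\J\to\PrV$. Let $X\colon\J\to\B$ be a diagram in a $\V$-linear $(\infty,2)$-category. A \emph{cone} with vertex $L$ is an object of $\{M,\B(L,X-)\}$. It is an \emph{$M$-limit} if the induced functor
\[
\B(b,L)\longrightarrow\{M,\B(b,X-)\}
\]
is an equivalence for all $b\in\B$. Weighted colimits are weighted limits in $\B^\op$. The weight $M$ is \emph{absolute} if every locally cocontinuous functor between $\V$-linear $(\infty,2)$-categories preserves all $M$-limits which exist.
\end{defi}

We regard $W\colon\J\to\Cat$ as the weight $\PP W$. Since $\{\PP W,Y\}\simeq\Nat(W,Y)$, this recovers the usual $W$-weighted limits. The \emph{representable} weights $R_j=\PP\J(j,-)$ satisfy $\{R_j,Y\}\simeq Y(j)$.

For weights $M$ and $N$, the $\infty$-category $\{M,N\}$ is presentable, being a small limit in $\PrV$, and it is the $M$-limit of $N$ in $\PrV$. The \emph{dual} of $M$ is the weight $M^\vee(j)=\{M,R_j\}$ on $\J^\op$.

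\subsection{Lax matrices}

Let $S$ be an $\infty$-category. As in \cite{CDW}, the lax limit of $Y\colon S\to\Cat$ is the $\infty$-category of sections of the associated cocartesian fibration. Thus a lax cone over $X\colon S\to\B$ has $2$-cells $X_fx_s\to x_t$ for $f\colon s\to t$, and a lax cocone has $2$-cells $z_tX_f\to z_s$. A \emph{lax matrix} between diagrams $X$ and $X'$ is an object of the lax limit of $(s,t)\mapsto\B(X_s,X'_t)$. Cones and cocones are special cases.

\begin{thm}[{\cite[\S4]{CDW}}]\label{thm:CDW}
Let $\B$ be locally cocomplete and $X\colon S\to\B$ a diagram.
\begin{enumerate}
\item $X$ has a lax limit if and only if it has a lax colimit. The two agree and are preserved by locally cocontinuous functors.
\item The composite of the maps to and from this lax bilimit given by a cone $x$ and a cocone $z$ is, naturally in $x$ and $z$,
\begin{equation}\label{eq:product}
z\circ_S x=\colim_{(f\colon s\to t)\in\Tw(S)^\op}z_tX_fx_s.
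\end{equation}
\item Whether or not bilimits exist, formula \eqref{eq:product} defines a product of lax matrices which is associative and unital up to natural equivalence. The unit matrix $\mathbf 1^X$ has entries $\colim_{f\in S(s,t)}X_f$.
\end{enumerate}
\end{thm}

\section{Projective weights}

The $(\infty,2)$-category of weights on $\J$ is locally cocomplete and has pointwise lax limits. It therefore has lax colimits.

\begin{defi}
The \emph{projective} weights form the smallest class which contains the $R_j$ and is closed under retracts and under lax colimits indexed by $\infty$-categories.
\end{defi}

\begin{prop}\label{prop:projective}
Let $M$ be projective. Then $M$ is absolute. A diagram $X\colon\J\to\B$ in a $\V$-linear $(\infty,2)$-category has an $M$-limit if and only if it has an $M^\vee$-colimit, and the two agree.
\end{prop}

\begin{proof}
Let $\F$ be the $(\infty,2)$-category of locally cocontinuous functors $\B\to\Coc$. It is locally cocomplete, and it has lax limits and splittings of idempotents, computed pointwise. The functors $h^b=\B(b,-)$ satisfy $\F(h^b,G)\simeq G(b)$. Let $\mathcal H\subset\F$ be their closure under retracts and lax limits, or equivalently under retracts and lax colimits.

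We first claim that for every projective $N$ there is an object $X_!N\in\mathcal H$ with
\[
\F(X_!N,G)\simeq\{N,GX\}\qquad\text{naturally in }G\in\F.
\]
For $N=R_j$, take $h^{X_j}$. By the Yoneda lemma, $X_!$ is a functor on the full subcategory of weights for which it exists. A lax colimit of such weights $N_s$ is then handled by the lax colimit of the $X_!N_s$, and a retract by splitting an idempotent. This proves the claim. The functor $X_!$ is locally cocontinuous, since on hom-categories it is composition with the unit $N'\to(X_!N')X$.

Put $Z=X_!M$. A cone with vertex $L$ is a morphism $c\colon Z\to h^L$, and it is a limit if and only if $\F(c,h^b)$ is invertible for all $b$. In that case $\F(c,G)$ is invertible for all $G\in\mathcal H$. Both $Z$ and $h^L$ lie in $\mathcal H$, so the limit cones are exactly the equivalences $Z\to h^L$. For such a cone, $G(L)\to\{M,GX\}$ is invertible for every $G\in\F$. Given a locally cocontinuous $F\colon\B\to\B'$, the choice $G=\B'(b',F-)$ shows that $F$ preserves the limit.

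Finally, applying $X_!$ and composing in $\F$ gives pairings
\[
\F(h^b,X_!N)\times\{N,R_j\}\longrightarrow\F(h^b,h^{X_j})\simeq\B(X_j,b),
\]
cocontinuous in each variable. They induce a map
\[
(X_!N)(b)\longrightarrow\{N^\vee,\B(X-,b)\},
\]
natural in $b$ and in the projective weight $N$. It is invertible for $N=R_j$, because $R_j^\vee=\PP\J(-,j)$. Both sides are locally cocontinuous in $N$, so by Theorem~\ref{thm:CDW} it is always invertible. Hence an $M^\vee$-colimit of $X$ is also an object $L$ with an equivalence $Z\simeq h^L$.
\end{proof}

To recognize projective weights we use a version of the join construction (compare \cite{Rij}), with composition in place of the cartesian product.

\begin{lem}\label{lem:join}
Let $a\colon F\to N$ and $b\colon N\to F$ be morphisms of weights, with $F$ projective, and let $\epsilon\colon ab\to\id_N$ be a $2$-cell. Then there are an endomorphism $Q_\infty$ of $N$ which factors through a projective weight and a $2$-cell $\epsilon_\infty\colon Q_\infty\to\id_N$ with the following property. If $x\colon N'\to N$ is such that $\epsilon x$ has a section, then $\epsilon_\infty x$ is invertible.
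\end{lem}

\begin{proof}
We construct projective weights $K_n$, morphisms $a_n\colon K_n\to N$ and $b_n\colon N\to K_n$, and $2$-cells $\epsilon_n\colon Q_n=a_nb_n\to\id_N$. For $n=0$ we take the given data, and we write $Q=ab$.

Let $K_{n+1}$ be the lax bilimit of the arrow $b_na\colon F\to K_n$. Define $b_{n+1}$ and $a_{n+1}$ by the cone and cocone
\[
(b,\ b_n,\ b_n\epsilon\colon b_nab\to b_n)
\qquad\text{and}\qquad
(a,\ a_n,\ \epsilon_na\colon a_nb_na\to a).
\]
By \eqref{eq:product}, $Q_{n+1}$ is the pushout of
\[
Q\xleftarrow{\ \epsilon_nQ\ }Q_nQ\xrightarrow{\ Q_n\epsilon\ }Q_n.
\]
Call its structure maps $t_n\colon Q\to Q_{n+1}$ and $u_n\colon Q_n\to Q_{n+1}$. The interchange law provides $\epsilon_{n+1}$ with $\epsilon_{n+1}t_n\simeq\epsilon$ and $\epsilon_{n+1}u_n\simeq\epsilon_n$.

Let $\iota_n\colon K_n\to K_{n+1}$ be the cone $(\emptyset,\id)$, where $\emptyset$ is the initial morphism. There is a map $\iota_nb_n=(\emptyset,b_n)\to b_{n+1}$ which is the identity on the second component. By \eqref{eq:product}, we have $a_{n+1}\iota_n\simeq a_n$, and whiskering this map with $a_{n+1}$ gives $u_n$.

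The poset $\NN$ is freely generated by the arrows $n\to n+1$. So these data define a diagram $(K_n,\iota_n)$ with a lax cone $(b_n)$ and a lax cocone $(a_n)$. Their product $Q_\infty$ factors through the lax bilimit of the $K_n$, which is projective.

The intervals of length at most one are cofinal in $\Tw(\NN)^\op$, since those contained in a given interval form a finite zigzag. Thus $Q_\infty$ is the colimit of
\[
Q_0\xleftarrow{\simeq}a_1\iota_0b_0\to Q_1\xleftarrow{\simeq}a_2\iota_1b_1\to Q_2\xleftarrow{\simeq}\cdots,
\]
that is, of the sequence $(Q_n,u_n)$. The $\epsilon_n$ induce $\epsilon_\infty$.

Now let $s\colon x\to Qx$ be a section of $\epsilon x$, and put $s_n=t_nx\circ s$. Then $\epsilon_{n+1}x\circ s_n\simeq\id$, and
\[
u_nx\simeq u_nx\circ Q_n\epsilon x\circ Q_ns
\simeq t_nx\circ\epsilon_nQx\circ Q_ns
\simeq s_n\circ\epsilon_nx.
\]
So the sequence $Q_0x\to x\to Q_1x\to x\to\cdots$ contains both $(Q_nx,u_nx)$ and the constant sequence $x$ cofinally. Hence $x\xrightarrow{s_0}Q_1x\to Q_\infty x$ is invertible. It is a section of $\epsilon_\infty x$, which is therefore invertible too.
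\end{proof}

\begin{prop}\label{prop:generic}
Let $v_i\colon R_{j_i}\to N$ be a small family of morphisms of weights, with right adjoints $b_i$. If the functors $\Psi\mapsto\Psi v_i$ are jointly conservative on $\{N,N\}$, then $N$ is projective.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:join} to $F=\bigoplus_iR_{j_i}$, $a=(v_i)$, $b=(b_i)$, and the map $\epsilon\colon ab=\coprod_iv_ib_i\to\id_N$ given by the counits. By the triangle identities, each $\epsilon v_i$ has a section. So all $\epsilon_\infty v_i$ are invertible, and hence so is $\epsilon_\infty$. Thus $N$ is a retract of a projective weight.
\end{proof}

\section{The lax resolution}

\subsection{Lax weights}

\begin{con}\label{con:lax}
Let $p\colon\E\to\J$ be a functor of small $(\infty,2)$-categories. In the free fibration on $p$, the fiber over $k$ has as objects the pairs $(e,\,f\colon pe\to k)$. Its hom-category from $(e,f)$ to $(e',f')$ is
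\begin{equation}\label{eq:hom}
\E(e,e')\times_{\J(pe,k)}\J(pe,k)_{f/},
\end{equation}
with objects $(u\colon e\to e',\ f\to f'\circ pu)$. Inverting all $2$-morphisms replaces each hom-category by its classifying space. This operation preserves finite products, so we obtain a functor
\[
\Lambda_p\colon\J\to\Cat,
\]
the \emph{lax weight} of $p$. By freeness, $\Lambda_p$-limits of $X$ are lax limits of $X\circ p$; see \cite[\S5.2]{AHM}. If $\E$ and $\J$ are $\infty$-categories, then $\Lambda_p(k)=p\downarrow k$.

We write $v_e=(e,\id)\in\Lambda_p(pe)$, and use the same symbol for the corresponding morphism $R_{pe}\to\PP\Lambda_p$.
\end{con}

\begin{lem}\label{lem:lax}
For every weight $Y$, the functors $\Psi\mapsto\Psi v_e$ are jointly conservative on $\{\PP\Lambda_p,Y\}$. Each $v_e$ has a right adjoint $b_e$, given on generators by
\begin{equation}\label{eq:b}
b_e\,y(e',f')\simeq\colim_{u\in\E(e,e')}y(f'\circ pu).
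\end{equation}
In particular, $\PP\Lambda_p$ is projective.
\end{lem}

\begin{proof}
The first claim holds because every object of $\Lambda_p(k)$ has the form $fv_e$.

The component of $v_e$ at $k$ is left Kan extension along $f\mapsto(e,f)$. Its right adjoint is restriction, which is cocontinuous. The category \eqref{eq:hom} is a left fibration over $\E(e,e')$, with classifying space $\colim_u\Map(f,f'\circ pu)$. Hence the morphisms $(u,\id)\colon(e,f'\circ pu)\to(e',f')$ exhibit the equivalence \eqref{eq:b}.

For $g\colon k\to l$, the functor $\Lambda_p(g)$ carries these morphisms to the corresponding ones for $(e',gf')$. So the mate associated with $g$ is invertible on generators, and thus invertible. The last claim follows from Proposition~\ref{prop:generic}.
\end{proof}

\begin{cor}\label{cor:lax2}
In locally cocomplete $(\infty,2)$-categories, lax limits and lax colimits indexed by a small $(\infty,2)$-category $\J$ agree and are absolute.
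\end{cor}

\begin{proof}
Take $\V=\Spc$. Let $N=\PP\Lambda_{\id_\J}$, and let $N'$, $v'_s$, $b'_s$ be the corresponding data for $\J^\op$. By Lemma~\ref{lem:lax} and Proposition~\ref{prop:projective}, it suffices to show $N'\simeq N^\vee$.

By \eqref{eq:b}, both $b_sv_t$ and $b'_tv'_s$ are the terminal object of $\PP\J(s,t)$. The functors $-\circ v_t$ are jointly conservative right adjoints, so $b_s$ is terminal in $N^\vee(s)$. Let $\theta$ be the terminal object of $\{N',N^\vee\}$. Then $\theta v'_s$ is also terminal in $N^\vee(s)$, so $\theta v'_s\simeq b_s^\vee$ as morphisms $R_s^\vee\to N^\vee$.

We have $v'_t\dashv b'_t$ and $b_t^\vee\dashv v_t^\vee$, and hence mates $b'_t\to v_t^\vee\theta$. After composition with any $v'_s$, these are maps between terminal objects, so they are invertible. By adjunction, each component of $\theta$ is fully faithful on maps out of the images of the $v'_t$. These images generate under colimits, so $\theta$ is pointwise fully faithful. Its image contains the images of the $b_t^\vee$, which generate because the $v_t^\vee$ are jointly conservative.
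\end{proof}

\subsection{The classification}

\begin{con}[Lax resolution]\label{con:resolution}
Let $W\colon\J\to\Cat$ be a functor and $p\colon\E\to\J$ the associated fibration. An object of $\E$ is an object $a$ of some $W(j)$. For $a'\in W(i)$, the functor $\E(a',a)\to\J(i,j)$ is the right fibration classified by $u\mapsto\Map_{W(j)}(ua',a)$.

Put $\tW=\Lambda_p$. The counit of the free fibration adjunction induces
\[
q\colon\tW\to W,\qquad(a,f)\mapsto fa.
\]
We write $\pi=\PP q$, and $\Fac(w)=w\downarrow q_k$ for $w\in W(k)$.
\end{con}

\begin{lem}\label{lem:resolution}
Let $N=\PP\tW$.
\begin{enumerate}
\item The morphism $\pi\colon N\to\PP W$ is pointwise a localization.
\item For every $\Psi\in\{N,N\}$, the map $\Map(\Psi,\id_N)\to\Map(\pi\Psi,\pi)$ is invertible.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a\in W(j)$. The category \eqref{eq:hom} of morphisms $(a',f)\to v_a$ consists of triples $(u,\ ua'\to a,\ f\to u)$. The triples with $f\to u$ invertible form a coreflective subcategory, which $q_j$ identifies with $\Map(fa',a)$. So $a\mapsto v_a$ is a fully faithful right adjoint of $q_j$. Applying $\PP$ proves (1). It also shows that $yv_a$ lies in the image of the right adjoint of $\pi_j$, so that
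\begin{equation}\label{eq:local}
\Map(z,yv_a)\xrightarrow{\ \simeq\ }\Map(\pi_jz,\pi_jyv_a)\qquad\text{for all }z\in N(j).
\end{equation}

The functor $\Psi\mapsto\Psi v_a$ has the left adjoint $z\mapsto zb_a$. By Lemma~\ref{lem:lax}, the objects $zb_a$ therefore generate $\{N,N\}$ under colimits. For $\Psi=zb_a$, the map in (2) is identified by adjunction with \eqref{eq:local}. Both sides of (2) send colimits in $\Psi$ to limits, so (2) follows.
\end{proof}

\begin{thm}\label{thm:main}
Let $\V$ be a mode and $M$ a weight on a small $(\infty,2)$-category $\J$. The following are equivalent:
\begin{enumerate}
\item $M$ is absolute.
\item There is a weight $M'$ on $\J^\op$ such that a diagram in any $\V$-linear $(\infty,2)$-category has an $M$-limit if and only if it has an $M'$-colimit, and the two are equivalent.
\item The functor $\{M,-\}$ sends pointwise localizations of weights to localizations.
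\item $M$ is projective.
\end{enumerate}
One can then take $M'=M^\vee$. If $M=\PP W$ for $W\colon\J\to\Cat$, these conditions are also equivalent to each of the following:
\begin{enumerate}[resume]
\item The morphism of weights $\pi\colon\PP\tW\to\PP W$ has a left adjoint.
\item For every $w\in W(k)$ and every $g\colon k\to l$:
\begin{itemize}
\item[\textup{(F)}] the functor $\Fun(\tW(k),\V)\to\V$, $\Phi\mapsto\lim_{\Fac(w)}\Phi$, preserves colimits;
\item[\textup{(I)}] for every $\Phi\colon\tW(l)\to\V$, the map $\lim_{\Fac(gw)}\Phi\to\lim_{\Fac(w)}\Phi\circ\tW(g)$ is invertible.
\end{itemize}
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:projective}, (4) implies (1) and (2).

\emph{Each of (1) and (2) implies (3).} Let $\Loc\subset\Fun(\Delta^1,\PrV)$ be the full subcategory of localizations. Condition (3) says that it is closed under $M$-limits. By Lemma~\ref{lem:coreflective}, it is coreflective. So it has $M$-limits of its own, obtained by coreflection, and under (1) the inclusion preserves them. A coreflective subcategory is also closed under weighted colimits, which settles the case of (2).

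\emph{(3) implies (4).} Choose a regular cardinal $\lambda$ such that all $M(j)$ are $\lambda$-compactly generated and all $M(f)$ preserve $\lambda$-compact objects. Let $U(j)\subset M(j)$ consist of the $\lambda$-compact objects. The functor $\Fun(U(j)^\op,\Spc)\to M(j)$ is a localization, and remains so after tensoring with $\V$. Hence $\PP\widetilde U\to\PP U\to M$ is a pointwise localization. By (3), the functor $\{M,\PP\widetilde U\}\to\{M,M\}$ is essentially surjective. So $M$ is a retract of $\PP\widetilde U$, which is projective by Lemma~\ref{lem:lax}.

Now let $M=\PP W$.

\emph{(3) implies (5).} As before, there are a morphism $\sigma\colon M\to\PP\tW$ and an equivalence $\eta\colon\id_M\to\pi\sigma$. Lemma~\ref{lem:resolution}(2) provides $\nu\colon\sigma\pi\to\id$ with $\pi\nu\simeq(\eta\pi)^{-1}$. By Lemma~\ref{lem:pare}, $\pi$ has a left adjoint.

\emph{(5) implies (4).} Each $\pi_k$ has a fully faithful right adjoint, so its left adjoint is fully faithful too. The unit is therefore invertible, and $M$ is a retract of $\PP\tW$.

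\emph{(5) is equivalent to (6).} The functor $\PrV(-,\V)$ sends $\PP A$ to $\Fun(A,\V)$ and $\PP f$ to the restriction $f^*$. On these objects it induces equivalences of hom-categories, since
\[
\PrV(\PP A,\PP B)\simeq\Fun(A\times B^\op,\V)\simeq\PrV(\Fun(B,\V),\Fun(A,\V)).
\]
It reverses $1$-morphisms, so it exchanges left and right adjoints. Thus (5) holds if and only if the right Kan extension functors $q_{k*}$ are cocontinuous and the mates
\[
W(g)^*q_{l*}\longrightarrow q_{k*}\tW(g)^*
\]
are invertible. Since $(q_{k*}\Phi)(w)=\lim_{\Fac(w)}\Phi$, these conditions are (F) and (I).
\end{proof}

\begin{cor}\label{cor:spaces}
For $\V=\Spc$ and $W\colon\J\to\Cat$, the following are equivalent:
\begin{enumerate}
\item $W$ is absolute.
\item $q^\natural\colon\tW^\natural\to W^\natural$ has a left adjoint in $\Fun(\J,\Cat)$.
\item $W^\natural$ is a retract of $\Lambda_p^\natural$ for some $p\colon\E\to\J$.
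\end{enumerate}
\end{cor}

\begin{proof}
The subcategory $A^\natural\subset\PP A$ consists of the objects $x$ for which $\Map(x,-)$ is cocontinuous. A left adjoint of the cocontinuous functor $\pi_k$ preserves such objects. So (1) implies (2) by Theorem~\ref{thm:main}(5). The left adjoint in (2) is a section, as in the proof above, which gives (3). Finally, (3) makes $\PP W$ projective.
\end{proof}

\begin{rem}
Put $h_w=\Map(w,q_k-)\colon\tW(k)\to\Spc$. For $\V=\Spc$, condition (F) says that $h_w$ is a retract of a corepresentable functor, and (I) says that the map $\tW(g)_!h_w\to h_{gw}$ is invertible. For $\V=\Sp$, condition (F) says that $\Sigma^\infty_+h_w$ is compact, and (I) says that this map is objectwise an integral homology equivalence.
\end{rem}

\section{Shapes of dimension one}

\subsection{Absolute limits are lax limits}

In this subsection $\V=\Spc$. Let $J$ be an $\infty$-category and $W\colon J\to\Cat$ a functor. Then $W^\natural$ extends uniquely to $J^\natural$. Weights on $J$ and on $J^\natural$ are the same, and the new representables are retracts of the old ones. By Theorem~\ref{thm:main}(4), passing to idempotent completions does not affect absoluteness.

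\begin{thm}\label{thm:rigid}
Assume that $J$ and all $W(j)$ are idempotent complete. Then $W$ is absolute if and only if $W\simeq\Lambda_r=r\downarrow-$ for a functor $r\colon C\to J$ of small $\infty$-categories. In this case $C\simeq\colim W$.
\end{thm}

\begin{proof}
Lax weights are absolute by Lemma~\ref{lem:lax}. Mapping a free fibration to constant ones shows that the projections $r\downarrow k\to C$ exhibit $C$ as $\colim\Lambda_r$.

Conversely, let $W$ be absolute, with cocartesian fibration $p\colon E\to J$. Idempotents split in the base and in the fibers, and transport preserves splittings. So $E$ is idempotent complete by \cite[4.3.1.5 and 4.3.1.11]{HTT}. The same holds for $\tW(k)=p\downarrow k$, which is a right fibration over $E$. By Corollary~\ref{cor:spaces}, $q\colon\tW\to W$ has a left adjoint $\sigma$, with invertible unit.

Apply the functor of $(\infty,2)$-categories $\colim\colon\Fun(J,\Cat)\to\Cat$ to this adjunction. We obtain a fully faithful left adjoint
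\[
\ell\colon C=\colim W\longrightarrow\colim\tW=E.
\]
The projections $\tW(k)\to E$ are conservative and carry counits to counits. So an object of $\tW(k)$ lies in the image of $\sigma_k$ if and only if its projection lies in the image of $\ell$. Thus $\sigma$ identifies $W$ with the full subfunctor $p\ell\downarrow-$ of $\tW$. Take $r=p\ell$.
\end{proof}

Let $T$ be a set of arrows in an $\infty$-category $S$. The \emph{$T$-partially lax limit} of $Y\colon S\to\Cat$ consists of the sections which are cocartesian over $T$. Its weight is $W_T(s)=S_{/s}[T^{-1}]$. Let $\overline T$ be the set of arrows over which all such sections, for all $Y$, are cocartesian. It suffices to test this on the universal section $s\mapsto\id_s$ of $W_T$. So $f\colon t\to s$ lies in $\overline T$ exactly when $f\to\id_s$ is invertible in $W_T(s)$.

\begin{cor}\label{cor:marked}
Let $S$ be idempotent complete. Then $T$-partially lax limits are absolute if and only if $S$ has a coreflective full subcategory $C$ whose coreflector inverts exactly the arrows of $\overline T$. They are then lax limits over $C$.

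In particular, conical limits of shape $S$ are absolute if and only if $S$ has a coreflective full subcategory which is an $\infty$-groupoid.
\end{cor}

\begin{proof}
Suppose that $C$ exists. The counits lie in $\overline T$. By cancellation, a section which is cocartesian over the counits is cocartesian over every arrow inverted by the coreflector. So the $T$-cocartesian sections are precisely the relative left Kan extensions from $C$. Restriction identifies them, naturally in $Y$, with the sections over $C$ \cite[4.3.2.15]{HTT}.

Conversely, suppose that $W_T^\natural\simeq r\downarrow-$. The universal section takes the form $s\mapsto(\gamma s,\ r\gamma s\to s)$ for a functor $\gamma\colon S\to C$. Its values are terminal, since inverting arrows and splitting idempotents preserve terminal objects. Hence $r\dashv\gamma$. This section is cocartesian over $f$ exactly when $\gamma f$ is invertible, so $\gamma$ inverts exactly $\overline T$.

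For the constant diagram with value $\Spc$, the inclusion of the $T$-cocartesian sections into all sections is $\gamma^*\simeq r_!\colon\Fun(C,\Spc)\to\Fun(S,\Spc)$. So $r_!$ is fully faithful, and therefore $r$ is.

The last statement is the case where $T$ contains all arrows.
\end{proof}

\begin{exa}
The directed pullback used in \cite{CDW} has shape $a\to b\leftarrow c$, with $c\to b$ marked. A coreflective subcategory must contain $a$ and $c$. The coreflection of $b$ cannot be $c$, since there is no arrow $a\to c$. So directed pullbacks are not absolute.
\end{exa}

\begin{exa}\label{exa:bump}
In dimension two, the retracts in Corollary~\ref{cor:spaces} cannot be omitted. Let $A$ be the poset of continuous functions $\mathbb R\to[0,1]$, regarded under multiplication as a $2$-category $\J$ with one object. Let $W\subset A$ be the ideal of compactly supported functions.

The inclusion gives a morphism of weights $\PP W\to\PP A$, and the terminal presheaf on $W$ classifies a morphism $\PP A\to\PP W$. The composite sends $y(w)$ to $\colim_{a\in W}y(wa)\simeq y(w)$, since $W$ is directed and $wa=w$ for large $a$. As $W$ is a poset, the composite is the identity. So $W$ is absolute.

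Suppose that the morphism $\PP A\to\PP W$ classifying some $a\in W$ had a right adjoint. This adjoint would commute with multiplication by $0$, so the presheaf $\{f\mid fa=0\}$ would be supported at $f=0$. This is false because $a$ has compact support. By Lemma~\ref{lem:lax}, $W$ is not the idempotent completion of a lax weight. Splitting the only nontrivial idempotent $0$ of $\J$ does not help, since the new object accounts only for $0\in W$.
\end{exa}

\subsection{Oplax limits}

We return to an arbitrary mode $\V$. Oplax limits over an $\infty$-category $S$ have the weight $W(s)=(S_{/s})^\op$.

\begin{thm}\label{thm:oplax}
Oplax limits of shape $S$ are absolute in $\V$-linear $(\infty,2)$-categories if and only if $\lim\colon\Fun(\Tw(S_{/s}),\V)\to\V$ preserves colimits for every $s\in S$.
\end{thm}

\begin{proof}
The cocartesian fibration of $W$ is the target projection $\Tw(S)\to S$. Hence
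\[
\tW(s)=\Tw(S)\times_SS_{/s}\simeq\Tw(S_{/s}),
\]
and $q_s$ is the source projection. Since $\id_s$ is initial in $W(s)$, we have $\Fac(\id_s)=\tW(s)$. So the stated condition is (F) for the objects $\id_s$, and it is necessary.

We claim that for every $g\colon t\to s$ the functor $\Fac(\id_t)\to\Fac(g)$ is initial. Put $A=S_{/s}$ and regard $t$ as an object of $A$. An object of $\Fac(g)$ is a span $(\alpha\colon k\to l,\ \beta\colon k\to t)$ in $A$. The comma category over this object consists of factorizations $k\to k'\to l'\to l$ of $\alpha$, together with a map $l'\to t$ whose composite with $k\to l'$ is identified with $\beta$. It is thus $\Tw(B)$ for
\[
B=(A_{/l}\times_AA_{/t})_{(\alpha,\beta)/}.
\]
Since $B$ has an initial object, $\Tw(B)$ is weakly contractible. This proves the claim.

It follows that (F) for $\id_t$ implies (F) for $g$. For $g'\colon s\to s'$, apply the claim to the first arrow and to the composite in $\Fac(\id_t)\to\Fac(g)\to\Fac(g'g)$. This gives (I), and Theorem~\ref{thm:main} applies.
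\end{proof}

\begin{cor}\label{cor:oplax}
\begin{enumerate}
\item For $\V=\Spc$, oplax limits of shape $S$ are absolute if and only if $S$ is an $\infty$-groupoid.
\item Suppose that all slices $S_{/s}$ are equivalent to posets. For $\V=\Sp$, oplax limits of shape $S$ are absolute if and only if all these posets are finite.
\end{enumerate}
\end{cor}

\begin{proof}
Put $A=S_{/s}$. Both conditions are sufficient, since $\Tw(A)$ is then a point or a finite poset, respectively. We prove necessity.

(1) The terminal functor $\Tw(A)\to\Spc$ is a retract of a corepresentable one. By left Kan extension to $A^\op\times A$, the functor $A(-,-)$ is a retract of some $A(-,k)\times A(l,-)$. The colimit of $A(-,-)$ in either variable is a point, so any map from it to a functor of only one variable factors through the terminal functor. Hence all mapping spaces of $A$ are contractible. So every arrow with target $s$ is invertible.

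(2) The constant diagram $\mathbf S\colon\Tw(A)\to\Sp$ at the sphere spectrum is compact. For a finite subset $I\subset A$, let $\mathbf S_I$ be the sphere on the intervals which meet $I$ and zero on the others. Then $\mathbf S$ is the filtered colimit of the $\mathbf S_I$, so it is a retract of one of them. Evaluating at the intervals $k\le k$ shows that $I=A$.
\end{proof}

\begin{exa}
In the stable case, oplax limits are absolute over $\NN$, over the semisimplex category $\Delta_{\mathrm{inj}}$, and over the category of finite sets and injections. They are not absolute over the poset $\mathbb Z$, over an infinite cospan, or over the free monoid on one generator.
\end{exa}

\section{Fewer colimits}

Fix a regular cardinal $\kappa$. Call an $(\infty,2)$-category \emph{locally $\kappa$-cocomplete} if its hom-categories are idempotent complete and have $\kappa$-small colimits, preserved by composition in each variable. Call a class of limits in such $(\infty,2)$-categories \emph{$\kappa$-absolute} if it is preserved by all functors between them which locally preserve $\kappa$-small colimits.

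\begin{defi}
A small $\infty$-category $C$ is \emph{$\kappa$-proper} if its mapping spaces are $\kappa$-compact. It is \emph{$\kappa$-smooth} if $C(-,-)$ is $\kappa$-compact in $\Fun(C^\op\times C,\Spc)$.
\end{defi}

\begin{thm}\label{thm:kappa}
The following are equivalent:
\begin{enumerate}
\item Lax limits of shape $C$ are $\kappa$-absolute.
\item Lax limits of constant diagrams of shape $C$ are $\kappa$-absolute.
\item $C$ is $\kappa$-smooth and $\kappa$-proper.
\end{enumerate}
In this case, lax limits and lax colimits of shape $C$ agree in every locally $\kappa$-cocomplete $(\infty,2)$-category.
\end{thm}

\begin{proof}
Clearly (1) implies (2). Assume (2), and apply it to the functor $\Ind_\kappa$ from small idempotent complete $\kappa$-cocomplete $\infty$-categories to presentable ones. We get
\[
\Ind_\kappa\Fun(C,\D)\simeq\Fun(C,\Ind_\kappa\D).
\]
So a functor $C\to\Ind_\kappa\D$ is $\kappa$-compact if and only if its values are. The corepresentable functors $C\to\Spc$ are $\kappa$-compact, so $C$ is $\kappa$-proper. The Yoneda embedding $C\to\Fun(C^\op,\Spc)$ has $\kappa$-compact values, so $C$ is $\kappa$-smooth.

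Assume (3), and let $\B$ be locally $\kappa$-cocomplete. Freely adjoining small colimits while preserving the $\kappa$-small ones is a symmetric monoidal functor \cite[\S4.8.1]{HA}. Applying it to the hom-categories gives a locally cocomplete $\widehat\B$, functorial in $\B$. Each $\B(x,x')\subset\widehat\B(x,x')$ is a full subcategory closed under $\kappa$-small colimits and retracts.

If the terminal presheaf on an $\infty$-category $K$ is $\kappa$-compact, it is a retract of a $\kappa$-small colimit of representables \cite[5.3.4.17]{HTT}. Then $\B(x,x')$ is closed under colimits of shape $K$. This applies to $K=C(s,t)$ by properness. It applies to $K=\Tw(C)^\op$ by smoothness, since presheaves on $K$ form the slice of $\Fun(C^\op\times C,\Spc)$ over $C(-,-)$. Thus, for $X\colon C\to\B$, the unit matrix $\mathbf 1^X$ lies in $\B$, and so does the product \eqref{eq:product} of a cocone and a cone in $\B$.

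We can now follow the argument of \cite[\S4]{CDW}. Call a cone $P$ in $\B$ with vertex $L$ \emph{invertible} if there is a cocone $I$ in $\B$ with $P\circ I\simeq\mathbf 1^X$ and $I\circ_CP\simeq\id_L$. An invertible cone is a lax limit in $\B$, because $I\circ_C-$ is inverse to $P\circ-$.

Conversely, let $P$ be a lax limit in $\B$. Its universal property provides $I$ with $P\circ I\simeq\mathbf 1^X$. Then $P\circ(I\circ_CP)\simeq P$. As $I\circ_CP$ lies in $\B$, it is equivalent to $\id_L$.

Dually, the lax colimits are the invertible cocones, so lax limits and lax colimits agree. A functor $F\colon\B\to\B'$ which locally preserves $\kappa$-small colimits induces a locally cocontinuous functor $\widehat\B\to\widehat{\B'}$. Hence $F$ preserves invertible cones, which proves (1).
\end{proof}

\begin{cor}\label{cor:kappa}
Let $W\colon J\to\Cat$ be as in Theorem~\ref{thm:rigid}. Then $W$-limits are $\kappa$-absolute if and only if $W\simeq r\downarrow-$ for some $r\colon C\to J$, where $C$ is $\kappa$-smooth and $\kappa$-proper.
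\end{cor}

\begin{proof}
Sufficiency is Theorem~\ref{thm:kappa}. Conversely, $\kappa$-absolute limits are absolute, so $W\simeq r\downarrow-$ by Theorem~\ref{thm:rigid}. The $W$-limit of a constant diagram is its lax limit over $C$, so Theorem~\ref{thm:kappa}(2) holds.
\end{proof}

\begin{exa}
For $\kappa=\omega$, finite posets satisfy the conditions of Theorem~\ref{thm:kappa}. The circle does not, although it is a finite $\infty$-category, because its mapping spaces are infinite discrete.
\end{exa}

\appendix

\section{Two lemmas from (2-)category theory}

\subsection{About localizations}

\begin{lem}\label{lem:coreflective}
The full sub-$(\infty,2)$-category $\Loc\subset\Fun(\Delta^1,\PrV)$ of localizations is coreflective.
\end{lem}

\begin{proof}
Let $F\colon\C\to\D$ be a morphism in $\PrV$. The arrows inverted by $F$ form a strongly saturated class of small generation \cite[5.5.4.16]{HTT}. This class is closed under tensoring with objects of $\V$, since $F$ is $\V$-linear. So the localization $F'\colon\C\to\C'$ at this class lies in $\PrV$, and there is a morphism $F'\to F$ of arrows.

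Let $G\colon\mathcal A\to\mathcal A'$ be any localization in $\PrV$. By \cite[5.5.4.20]{HTT}, the hom-category from $G$ to $F$ is the full subcategory of $\PrV(\mathcal A,\C)$ of functors which send $G$-equivalences to $F$-equivalences. The same description holds for $F'$. So $F'\to F$ is a coreflection.
\end{proof}

\subsection{About adjoints}

For ordinary categories, the next lemma is due to Par\'e \cite[Exercise~IV.1.4]{ML}. Our use of it is modelled on the characterization of continuous categories as retracts of ind-categories \cite{JJ}.

\begin{lem}\label{lem:pare}
Let $\pi\colon N\to M$ be a morphism in an $(\infty,2)$-category $\B$, with $\B(M,N)$ idempotent complete. Suppose given $\sigma\colon M\to N$, $\eta\colon\id_M\to\pi\sigma$ and $\nu\colon\sigma\pi\to\id_N$ with $\pi\nu\circ\eta\pi\simeq\id_\pi$. Then $\pi$ has a left adjoint.
\end{lem}

\begin{proof}
For $n\in\B(M,N)$, consider the natural maps
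\[
\Map(\id_M,\pi n)\xrightarrow{\ \phi\mapsto\nu n\circ\sigma\phi\ }\Map(\sigma,n)
\xrightarrow{\ \psi\mapsto\pi\psi\circ\eta\ }\Map(\id_M,\pi n).
\]
By the interchange law, their composite is postcomposition with $(\pi\nu\circ\eta\pi)n$, so it is naturally the identity. Thus $\Map(\id_M,\pi-)$ is a retract of a corepresentable functor. It is therefore corepresented by some $\sigma'$, with universal element $\eta'\colon\id_M\to\pi\sigma'$.

Choose $s\colon\sigma'\to\sigma$ with $\pi s\circ\eta'\simeq\eta$, and put $\nu'=\nu\circ s\pi$. Then $\pi\nu'\circ\eta'\pi\simeq\pi\nu\circ\eta\pi\simeq\id_\pi$. For $e=\nu'\sigma'\circ\sigma'\eta'$, the interchange law gives
\[
\pi e\circ\eta'\simeq\pi\nu'\sigma'\circ\eta'\pi\sigma'\circ\eta'\simeq\eta'.
\]
By universality of $\eta'$, we get $e\simeq\id_{\sigma'}$. Both triangle identities hold, so $\sigma'\dashv\pi$.
\end{proof}

\end{document}
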